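\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hS}{\widehat{\Sigma}}

\begin{document}
\title[Splitting the relative cohomology of pillowcase covers]{Splitting the relative cohomology of arbitrary covers of the flat pillowcase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite cover $M$ of the flat pillowcase, with $\Sigma$ the preimage of the cone points, we decide whether $H^1(M,\Sigma)\to H^1(M)$ splits under the affine group. The summand attached to an irreducible representation of the monodromy group splits only when its kernel or its image is zero. This removes the hypotheses ``abelian'' and ``normal'' from a theorem of Wu, and it holds for any number $n\geq4$ of branch points. As applications, we classify the normal covers of the pillowcase that split, and the summands on which the action is bounded.
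\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected finite cover of the flat pillowcase $P$, branched only over the four cone points, and let $\Sigma\subset M$ be the full preimage of these points. The group $\Aff$ of orientation preserving affine diffeomorphisms of $(M,\Sigma)$ acts on the exact sequence
$$0\longrightarrow rel\longrightarrow H^1(M,\Sigma;\C)\xrightarrow{\ r\ }H^1(M;\C)\longrightarrow0 .$$
We say that $r$ \emph{splits} if $rel$ has an invariant complement. Wu \cite[Theorem 1.2]{wu} determined when this happens for normal covers with abelian deck group. In that case the sequence is a sum over characters $\rho$, and the summand of $\rho$ fails to split exactly when $\rho$ is trivial on precisely one of the four local monodromies. His proof computes with $2\times2$ matrices. For other covers the summands have arbitrarily large dimension, and the Veech group can have arbitrarily large index. We settle the question for all covers.

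Our method allows more branch points, so let $P$ be a sphere with $n\geq4$ marked points, and let $M$ and $\Sigma$ be as before. The role of $\Aff$ is then played by the group $\Mod$ of lifts to $M$ of mapping classes of $P$. It equals $\Aff$ when $n=4$. Let $(\hM,\hS)$ be the normal closure of the cover, $G$ its deck group, and $g_1,\dots,g_n\in G$ the local monodromies, so that $g_1\cdots g_n=1$. Write $M=\hM/J$ with $J\subset G$. For an irreducible representation $\rho$ of $G$ on $V_\rho$, put
$$H^1(\rho)=\operatorname{Hom}_G\bigl(V_\rho,H^1(\hM,\hS;\C)\bigr),\qquad k(\rho)=\sum_{j=1}^n\dim\ker(\rho(g_j)-1),$$
and define $H^1_{abs}(\rho)$ and $rel(\rho)$ in the same way. We obtain exact sequences
\begin{equation}\label{seq}
0\longrightarrow rel(\rho)\longrightarrow H^1(\rho)\longrightarrow H^1_{abs}(\rho)\longrightarrow0 .
\end{equation}
They are modules over a group $\Gamma$, constructed in Section 2, whose image in $\Mod$ has finite index. If $\rho$ is trivial then $H^1_{abs}(\rho)=0$. Otherwise $\dim rel(\rho)=k(\rho)$ and $\dim H^1(\rho)=(n-2)\dim\rho$. Our main result is that \eqref{seq} splits only for trivial reasons.

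\begin{thm}\label{main}
Let $G$ be any finite group, $n\geq4$, and $\rho$ a nontrivial irreducible representation of $G$. The sequence \eqref{seq} splits over some finite index subgroup of $\Gamma$ if and only if $rel(\rho)=0$ or $H^1_{abs}(\rho)=0$, that is, if and only if
$$k(\rho)=0\qquad\text{or}\qquad k(\rho)=(n-2)\dim\rho .$$
\end{thm}

For $n=4$ and $\dim\rho=1$ the only excluded value is $k(\rho)=1$, and this is Wu's criterion. Summing over $\rho$ gives the answer for $M$.

\begin{thm}\label{all}
For any cover $M$, normal or not, the following are equivalent:
\begin{enumerate}
\item $r$ splits as a map of $\Mod$-modules.
\item $k(\rho)\in\{0,(n-2)\dim\rho\}$ for every nontrivial irreducible constituent $\rho$ of the permutation representation $\C[G/J]$.
\item For every position of the $n$ branch points, any two points of $\Sigma$ differ by a torsion point of the Jacobian of $M$.
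\end{enumerate}
\end{thm}

So splitting depends only on the conjugacy classes of the $g_j$ in the permutation group $G$, and not on the braid orbit of the tuple. For example, if $G$ is doubly transitive on $G/J$, then $r$ splits exactly when $M$ is a sphere or $|\Sigma|=n$. The implication from (2) to (3) is the idempotent argument used for cusps of modular curves \cite{dr}. The theorem says that nothing else can make $\Sigma$ a torsion packet throughout the family.

For normal covers the answer is explicit. Put $G_j=\langle g_j\rangle$. When $n=4$, call $G_j$ \emph{spherical} if it is normal in $G$ and the orders $a,b,c$ of the other three generators in $G/G_j$ satisfy $1/a+1/b+1/c>1$.

\begin{thm}\label{normal}
Let $M$ be a normal cover with arbitrary deck group $G$. Then $r$ splits if and only if all the quotients $M/G_j$ are spheres. For $n=4$, this happens if and only if one of the following holds:
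\begin{enumerate}
\item each $G_j$ contains a spherical $G_i$ (possibly with $i=j$);
\item $\langle g_1^2\rangle=\langle g_2^2\rangle=\langle g_3^2\rangle=\langle g_4^2\rangle$.
\end{enumerate}
\end{thm}

In particular, if $r$ splits for a normal cover of the pillowcase, then $G$ has no non-abelian composition factor other than $A_5$. This factor does occur: take the binary icosahedral group $\langle a,b,c\mid a^2=b^3=c^5=abc\rangle$ with the tuple $(abc,a,b,c)$.

The examples that Wu built for Smillie and Weiss come from summands on which the Hodge form $\frac1{2\sqrt{-1}}\int\alpha\wedge\overline\beta$ is definite. We show that, apart from summands contained in $rel$, these are the only $H^1(\rho)$ on which the action is bounded.

\begin{thm}\label{compact}
The image of $\Gamma$ in $GL(H^1(\rho))$ is relatively compact if and only if $H^1_{abs}(\rho)=0$ or the Hodge form is definite on $H^1(\rho)$.
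\end{thm}

Theorem \ref{main} needs $\Sigma$ to be the full preimage of the marked points. For a subset of $\Sigma$, such as the set of true singularities, we do not obtain a classification. For $n=4$ we give instead an exact numerical criterion in terms of cylinders (Proposition \ref{height}).

Matheus and Yoccoz \cite{my} found invariant splittings for the Wollmilchsau and the Ornithorynque, with their zeros marked, and gave a surface that has none. Matheus, Yoccoz and Zmiaikou \cite{myz} studied the isotypic decomposition of absolute homology for non-abelian groups. M\"oller \cite{mo} proved that periodic points of a Veech surface differ by torsion in the factor of the Jacobian determined by the trace field. Eskin, Filip and Wright \cite{efw} computed the unipotent part of the monodromy on the tangent bundle of an orbit closure and on its Galois conjugates. For characters and general $n$, the modules $H^1(\rho)$ are specializations of the Gassner representation \cite{dm,ve}. Landesman and Litt \cite{ll} used Hodge theory to exclude invariant classes when the genus of the base is large compared with $\dim\rho$, a bound which is empty in genus zero. Like them, we study an invariant class through the subbundle spanned by its holomorphic representative. The main step, Proposition \ref{key}, is in the spirit of Beilinson's computation of products of units from their boundary residues \cite{be}.

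Section 2 constructs $\Gamma$ and the family of covers. In Section 3 we turn a splitting into a space $U$ of closed logarithmic forms on the total space of this family. In Section 4 we show that $U$ is stable under an operation coming from the wedge product. In Section 5 we deduce that the values of these forms span a subrepresentation of $\rho$, and prove Theorems \ref{main} and \ref{all}. Sections 6 and 7 contain the proofs of Theorems \ref{normal} and \ref{compact}, and Section 8 treats subsets of $\Sigma$.

We use the following notation. Cohomology has complex coefficients unless stated otherwise. When $\rho$ is fixed we write $V=V_\rho$, and for a $G$-module $A$ we put $A[\rho]=(A\otimes V)^G$. If $A$ is a space of functions or forms, then $A[\rho]$ consists of $G$-equivariant $V$-valued ones. We put $m=n-1$, and place the marked points at $z_1,\dots,z_m\in\C$ and $z_n=\infty$.

\section{Affine diffeomorphisms and braids}

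Consider the orientation preserving homeomorphisms of $M$ that cover a homeomorphism of $P$ preserving the marked set, and let $\Mod$ be their group of path components. The map from $\Mod$ to the mapping class group of $P$ has finite kernel, and its image has finite index.

The pillowcase is the quotient of $\R^2$ by the maps $v\mapsto\pm v+2\Z^2$, and its mapping class group equals its affine group \cite[Proposition 2.7]{fm}. An affine diffeomorphism of $(M,\Sigma)$ develops to an affine map preserving $\Z^2$, so it descends to $P$. Hence $\Mod=\Aff$ when $n=4$.

A linear section that is equivariant under a finite index subgroup can be averaged over the cosets. So splitting is unaffected by passing to finite index subgroups.

Let $B_0$ be the space of $m$-tuples $(z_1,\dots,z_m)$ of distinct complex numbers, and $X_0$ the space of $(m+1)$-tuples $(x,z_1,\dots,z_m)$ of distinct complex numbers. Then $\pi_1(X_0)=\Pi\rtimes\pi_1(B_0)$, where the free group $\Pi$ of rank $m$ is the fundamental group of the punctured sphere. Let $\Gamma\subset\pi_1(B_0)$ be a finite index subgroup that fixes the monodromy homomorphism $\Pi\to G$. This homomorphism extends to $\Pi\rtimes\Gamma$, trivially on $\Gamma$. We obtain a finite cover $B\to B_0$ with group $\Gamma=\pi_1(B)$, and an unramified $G$-cover
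$$X\longrightarrow X_0\times_{B_0}B .$$
By the Riemann existence theorem, $X$ and $B$ are smooth quasi-projective varieties. The functions $x,z_1,\dots,z_m$ are local coordinates on $X$. The fiber $X_b$ over $b\in B$ is $\hM\setminus\hS$, with a complex structure depending on $b$.

The monodromy action of $\Gamma$ commutes with $G$. The pure braid group $\pi_1(B_0)$ surjects onto the pure mapping class group of $P$, so the image of $\Gamma$ in $\Mod$ has finite index. We are free to shrink $\Gamma$, and we assume that it fixes $\hS$ pointwise. Filling in the punctures then gives a smooth proper family over $B$, with one section for each $p\in\hS$. Near such a section we can use the coordinates $(y,z_1,\dots,z_m)$, where a power of $y$ equals $x-z_j$ or $1/x$.

Taking $J$-invariants gives a decomposition of $\Gamma$-modules
\begin{equation}\label{dec}
H^1(M,\Sigma)=\bigoplus_\rho V_\rho^J\otimes H^1(\rho),\qquad H^1(M)=\bigoplus_\rho V_\rho^J\otimes H^1_{abs}(\rho),
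\end{equation}
which is compatible with $r$.

Now let $\rho$ be nontrivial. By Poincar\'e--Lefschetz duality, the dual of \eqref{seq} is
\begin{equation}\label{dual}
0\longrightarrow H^1(\hM)[\rho]\longrightarrow H^1(X_b)[\rho]\xrightarrow{\ \res\ }R\longrightarrow0,\qquad R=\C^{\hS}[\rho],
\end{equation}
where $\res$ takes the residues at the punctures. As a $G$-set, $\hS$ is the disjoint union of the $G/G_j$, so $\dim R=k(\rho)$. The middle term is $H^1(\Pi,V)$, which has dimension $(n-2)\dim\rho$ because $V^G=0$. The group $\Gamma$ acts trivially on $R$. Therefore \eqref{seq} splits if and only if every element of $R$ is the residue of a $\Gamma$-invariant class.

\section{Invariant classes and logarithmic forms}

Let $Y$ be a smooth quasi-projective variety, and $\overline Y$ a smooth projective compactification whose boundary has simple normal crossings. We use the following results of Deligne \cite[\S3.2]{de2}. The groups $H^l(Y)$ carry functorial mixed Hodge structures $(W,F)$. The holomorphic $l$-forms on $Y$ with logarithmic poles on $\overline Y$ are closed, and they form a space which is independent of $\overline Y$ and maps isomorphically onto $F^lH^l(Y)$. The subspace $W_1H^1(Y)$ is the image of $H^1(\overline Y)$, and $H^1(Y)/W_1$ has type $(1,1)$. On a surface, a logarithmic $2$-form whose double residues all vanish has its class in $W_3H^2(Y)$.

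Put $L^l(Y)=F^l\cap\overline{F^l}\subset H^l(Y)$. We regard it as a space of forms, namely the complex span of the logarithmic $l$-forms with real periods. It has the following properties.
\begin{enumerate}[(i)]
\item The spaces $L^l$ are preserved by pullbacks and wedge products, and $d\log u\in L^1(Y)$ for every invertible regular function $u$.
\item $H^1(Y)=W_1\oplus L^1(Y)$. In particular, on a curve a form in $L^1$ is determined by its residues.
\item On a surface, a form in $L^2(Y)$ whose double residues all vanish is zero.
\end{enumerate}
Property (i) is clear. In a pure Hodge structure of weight less than $2l$ we have $F^l\cap\overline{F^l}=0$, so $L^l\cap W_{2l-1}=0$. This gives (iii). It also gives (ii) by a dimension count, since $H^1=F^1+\overline{F^1}$.

\begin{lem}\label{U}
Suppose that $\rho$ is nontrivial and \eqref{seq} splits. Let $U=L^1(X)[\rho]$, and let $U_b$ be its restriction to $X_b$. Then the maps $U\to U_b\xrightarrow{\res}R$ are isomorphisms for every $b\in B$, and their composition is independent of $b$.
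\end{lem}

\begin{proof}
The Leray spectral sequence of $X\to B$ gives an exact sequence of $G$-modules
$$H^1(B)\longrightarrow H^1(X)\longrightarrow H^1(X_b)^\Gamma\longrightarrow H^2(B).$$
The outer terms are trivial $G$-modules, so $H^1(X)[\rho]\cong H^1(X_b)[\rho]^\Gamma$. In particular $U\to U_b$ is injective. By hypothesis $H^1(X)[\rho]$ surjects onto $R$. Classes in $W_1$ restrict to classes without residues, so (ii) shows that $U$ surjects onto $R$. Since $U_b\subset L^1(X_b)[\rho]$, the map $U_b\to R$ is injective, again by (ii). The residues are independent of $b$ because the forms are closed.
\end{proof}

\section{The product of two logarithmic forms}

We keep the hypotheses of Lemma \ref{U}, and write a form $\eta\in U$ as
\begin{equation}\label{coef}
\eta=f\,dx+\sum_{j=1}^m\psi_j\,dz_j .
\end{equation}

\begin{prop}\label{key}
Let $\eta\in U$, $b\in B$, and let $i,j\leq m$ be distinct. Then the form $\psi_j\,dx/(x-z_i)$ on $X_b$ belongs to $U_b$.
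\end{prop}

To prove this we move only the point $t=z_j$. Let $Z\subset\PP^1$ consist of the other $n-1$ marked points, frozen at their positions at $b$. Let $C\subset B$ be the connected curve through $b$ along which they are constant, and let $Y\subset X$ be the preimage of $C$. Then $Y$ is a finite unramified cover of
$$Y_0=\{(x,t)\in(\PP^1\setminus Z)^2:x\neq t\}.$$
Let $\overline Y_0$ be the blow-up of $\PP^1\times\PP^1$ at the points $(a,a)$, $a\in Z$. Its boundary has simple normal crossings. It consists of $n$ disjoint \emph{horizontal} curves, coming from $x=a$ and $x=t$, and of two \emph{vertical} curves $Q_a$, $Q'_a$ in each fiber $t=a$. These two meet in one point, the \emph{node}.

Near a double point of the boundary, choose coordinates in which the boundary is $yy'=0$. A \emph{corner torus} is a component of the preimage in $Y$ of $\{|y|=|y'|=\epsilon\}$. We call it \emph{nodal} if the double point is a node.

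\begin{lem}\label{tori}
If $\Omega\in L^2(Y)$ has integral zero over every corner torus, then $\Omega=0$.
\end{lem}

\begin{proof}
Choose a normal crossing compactification of $Y$ that maps to $\overline Y_0$. A double residue of $\Omega$ is a multiple of its integral over an arbitrarily small torus around a double point. Such a torus maps into a small polydisc around a boundary point of $\overline Y_0$. Each component of the preimage in $Y$ of this polydisc deformation retracts to a circle or to a corner torus, so $\Omega$ is exact on it. Hence all double residues vanish, and (iii) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
On $Y$ we have $\theta=dx/(x-z_i)\in L^1(Y)$, and therefore
$$\eta\wedge\theta=dt\wedge\frac{\psi_j\,dx}{x-z_i}\in L^2(Y)[\rho].$$

We first remove the poles along the sections. Write a form in $L^2(Y)$ as $dt\wedge\phi_t$, with $\phi_t$ a form on the fibers. Its residue $(\res_p\phi_t)\,dt$ along the section $p\in\hS$ is a logarithmic form on $C$. Up to a factor $\pm2\pi\sqrt{-1}$, the periods of this residue are periods of $dt\wedge\phi_t$ over tubes around the section. So the residue lies in $L^1(C)$. The residues of $\eta\wedge\theta$ thus form an element of $L^1(C)\otimes R$. By Lemma \ref{U} we can write this element as $\sum_l\alpha_l\otimes\res(\eta_l)$, with $\alpha_l\in L^1(C)$ and $\eta_l\in U$. Then
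\begin{equation}\label{Omega}
\Omega=\eta\wedge\theta-\sum_l\alpha_l\wedge\eta_l\in L^2(Y)[\rho]
\end{equation}
extends holomorphically across the sections. It suffices to prove that $\Omega=0$, for then
$$\frac{\psi_j\,dx}{x-z_i}\Big|_{X_b}=\sum_l\frac{\alpha_l}{dt}(b)\;\eta_l|_{X_b}\in U_b .$$
A corner torus that is not nodal bounds a solid torus in the union of $Y$ and the sections, so $\Omega$ has integral zero over it. By Lemma \ref{tori}, it remains to treat the nodal tori.

From each vertical curve remove small discs around the double points, and take the boundary of a tubular neighborhood over what is left. This is a compact $3$-manifold in $Y_0$, fibered in circles. We call the components of its preimage in $Y$ \emph{blocks}. A block is again a circle bundle, and we may arrange that its boundary consists of corner tori. If a fiber $\ell$ of a block $\beta$ covers its image with degree $e$, put
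$$\nu_\beta(\xi)=\frac1{2\pi\sqrt{-1}\,e}\int_\ell\xi\qquad\text{for }\xi\in H^1(Y).$$
Here $\ell$ winds positively around the vertical curve.

A nodal torus $T$ lies between a block $\beta=\beta_T$ over $Q_a=\{y=0\}$ and a block $\beta'=\beta'_T$ over $Q'_a=\{y'=0\}$. Orient $T$ by $(\arg y,\arg y')$, and let $d_T$ be its degree over its image. On $T$, the class $\xi$ equals $\nu_\beta(\xi)\,dy/y+\nu_{\beta'}(\xi)\,dy'/y'$. Hence
\begin{equation}\label{det}
\int_T\xi\wedge\xi'=-4\pi^2d_T\bigl(\nu_\beta(\xi)\nu_{\beta'}(\xi')-\nu_{\beta'}(\xi)\nu_\beta(\xi')\bigr).
\end{equation}
Every term of \eqref{Omega} has a factor $\xi'$ equal to $\theta$ or to some $\alpha_l$. The form $\theta$ comes from $Y_0$, so $\nu_\beta(\theta)$ and $\nu_{\beta'}(\theta)$ depend only on $a$. The form $\alpha_l$ comes from $C$, and the fiber $t=a$ is the reduced divisor $yy'=0$, so $\nu_\beta(\alpha_l)=\nu_{\beta'}(\alpha_l)$. In both cases the first product in \eqref{det} depends only on $\beta$, and the second only on $\beta'$. So there is a $V$-valued function $u$ on the set of blocks such that
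$$\int_T\Omega=d_T\bigl(u(\beta_T)-u(\beta'_T)\bigr)\qquad\text{for every nodal torus }T.$$

The nodal tori in the boundary of a given block either all carry the boundary orientation or all carry the opposite one. By Stokes' theorem, the integrals of $\Omega$ over them add up to zero. Thus $u$ is a harmonic function on a finite graph with positive weights $d_T$. Explicitly, for a Hermitian product on $V$, grouping the terms by blocks gives
$$\sum_Td_T\,\|u(\beta_T)-u(\beta'_T)\|^2=\sum_T\Bigl\langle\int_T\Omega,\,u(\beta_T)\Bigr\rangle-\sum_T\Bigl\langle\int_T\Omega,\,u(\beta'_T)\Bigr\rangle=0 .$$
Hence $\int_T\Omega=0$ for every nodal torus, and $\Omega=0$.
\end{proof}

\section{The subbundle $\mathcal E$ and the splitting criterion}

Let $\rho$ be nontrivial and irreducible. A bounded equivariant holomorphic map $X_b\to V$ is constant with value in $V^G$, so it is zero. Let $E_b$ be the space of equivariant holomorphic maps $X_b\to V$ that are bounded near the punctures over $z_1,\dots,z_m$, and are $O(|x|)$ near the punctures over $\infty$. Put
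$$\theta_j=\frac{dx-dz_j}{x-z_j},\qquad S=\Bigl\{\sum_{j=1}^ms_j\theta_j:\ s_j\in\C,\ \sum_js_j=0\Bigr\}.$$
The forms $\theta_j$ are linearly independent at every point of $X$, and $\dim S=n-2$.

Let $B'\subset B$ be a connected subset, open in the classical topology, and let $X'\subset X$ be its preimage. Call a $1$-form on $X'$ \emph{admissible} if it is $V$-valued, equivariant, holomorphic and closed, with at most logarithmic poles along the sections.

\begin{lem}\label{shape}
\leavevmode
\begin{enumerate}
\item Evaluation at any point of $X_b$ is injective on $E_b$. Multiplication embeds $E_b\otimes S$ in the space of $V$-valued forms on $X_b$.
\item An admissible form, written as in \eqref{coef}, equals $\sum_jw_j\theta_j$, where $w_j=w_j(\eta)=(z_j-x)\psi_j$. Moreover $\sum_jw_j=0$, and $w_j|_{X_b}\in E_b$ for all $b\in B'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $w\in E_b$ vanishes at a point over $x_0$, then by equivariance it vanishes at all of them. So $w/(x-x_0)$ is holomorphic and bounded, hence zero. It follows that a basis of $E_b$ is linearly independent at every point. Since $S$ restricts injectively to $X_b$, the second statement follows.

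(2) Near a section over $z_j$ we can write $\eta=a\,\theta_j+\sum_lc_l\,dz_l$. Near a section over $\infty$ we can write $\eta=a\,dx/x+\sum_lc_l\,dz_l$. In both cases $a$ and the $c_l$ are holomorphic across the section. Comparing with \eqref{coef}, we find that each $w_l|_{X_b}$ lies in $E_b$, and that
$$f+\sum_l\psi_l\qquad\text{and}\qquad xf+\sum_lz_l\psi_l$$
are bounded on $X_b$. Both functions therefore vanish. The first relation gives $\eta=\sum w_j\theta_j$, and the two together give $\sum w_j=0$.
\end{proof}

\begin{lem}\label{flat}
Let $U$ be a finite dimensional space of admissible forms on $X'$. Suppose that for each $b\in B'$ the restriction $U\to U_b$ to $X_b$ is injective, and that
\begin{equation}\label{closed}
w_j(\eta)\,(\theta_j-\theta_i)|_{X_b}\in U_b\qquad\text{for all }\eta\in U\text{ and }i\neq j .
\end{equation}
Then $\dim U=0$ or $\dim U=(n-2)\dim\rho$.
\end{lem}

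\begin{proof}
Let $E'_b\subset E_b$ be spanned by all the $w_j(\eta)|_{X_b}$. By Lemma \ref{shape}, $U_b\subset E'_b\otimes S$. For fixed $j$ the forms $\theta_j-\theta_i$ span $S$, so \eqref{closed} gives
\begin{equation}\label{tensor}
U_b=E'_b\otimes S .
\end{equation}
Thus $\dim E'_b=\dim U/(n-2)$ for all $b$. By Lemma \ref{shape}(1), the values of the functions $w_j(\eta)$ span a holomorphic subbundle $\mathcal E$ of the trivial bundle $X'\times V$, of this rank.

For a local section $w$ of $\mathcal E$, let $\sigma(w)$ be $dw$ modulo $\mathcal E$. This is a $1$-form with values in $V/\mathcal E$, whose value at a point depends only on the value of $w$ at that point. Since $\eta$ and the $\theta_j$ are closed,
\begin{equation}\label{second}
\sum_j\sigma(w_j(\eta))\wedge\theta_j=0\qquad\text{for all }\eta\in U .
\end{equation}
Fix a point of $X_b$, a vector $v$ in the fiber of $\mathcal E$ there, and $i\in\{2,3\}$. This uses $m\geq3$. By \eqref{tensor}, there is $\eta\in U$ such that at this point $w_1(\eta)=v$, $w_i(\eta)=-v$, and all other $w_j(\eta)$ vanish. So \eqref{second} gives
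$$\sigma(v)\wedge(\theta_1-\theta_2)=\sigma(v)\wedge(\theta_1-\theta_3)=0 .$$
The two covectors are independent, hence $\sigma(v)=0$.

Therefore $\mathcal E$ is preserved by differentiation. As $X'$ is connected, $\mathcal E=X'\times V'$ for a fixed subspace $V'\subset V$. The functions $w_j(\eta)$ are equivariant, so $V'$ is $G$-invariant. Hence $V'$ is $0$ or $V$, and $\dim U=(n-2)\dim V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If one end of \eqref{seq} is zero, the sequence splits. Conversely, suppose that it splits, and take $B'=B$ and $U=L^1(X)[\rho]$. The forms in $U$ are admissible. By Lemma \ref{U}, $\dim U=k(\rho)$ and restriction to each fiber is injective. On $X_b$ we have
$$w_j(\eta)\,(\theta_j-\theta_i)=(z_i-z_j)\,\frac{\psi_j\,dx}{x-z_i},$$
so \eqref{closed} is Proposition \ref{key}. Now apply Lemma \ref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
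The constituents of $\C[G/J]$ are the $\rho$ with $V_\rho^J\neq0$. So (1) and (2) are equivalent by \eqref{dec} and Theorem \ref{main}.

Assume (2). Let $\varepsilon$ be the sum of the central idempotents of the irreducible representations that do not occur in $H^1(\hM)$. This set of representations is Galois stable, so $N\varepsilon\in\Z[G]$ for some $N\geq1$. The element $N\varepsilon$ annihilates the Jacobian of $\hM$. For $p,q\in\Sigma$, the pullback $\widehat D$ of $p-q$ is a $J$-invariant vector in $\C^{\hS}$. It involves only representations with $V_\rho^J\neq0$ and $k(\rho)\neq0$, and by (2) these do not occur in $H^1(\hM)$. So $N\widehat D=N\varepsilon\widehat D$ is principal. Pushing forward, $N|J|(p-q)$ is principal, which proves (3).

Assume (3). For $p,q\in\Sigma$ and $N\geq1$, the set of $b\in B$ for which $N(p-q)$ is principal on $M$ is a closed analytic subset. By Baire's theorem one of these subsets is all of $B$. For this $N$, let $u_b$ be a function with divisor $N(p-q)$. The form $d\log u_b$ is the unique logarithmic form with its residues and with imaginary periods, so it varies continuously with $b$. Its periods lie in $2\pi\sqrt{-1}\,\Z$, so its class in $H^1(M\setminus\Sigma)$ is $\Gamma$-invariant. Hence every divisor of degree zero on $\Sigma$ is the residue of an invariant class. By duality, $r$ splits.
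\end{proof}

\section{The normal case and polyhedral groups}

In this section $M=\hM$, and $\Sigma_j\subset\Sigma$ is the fiber over $z_j$.

\begin{proof}[Proof of Theorem \ref{normal}]
By \eqref{dec}, $H^1(M/G_j)=\bigoplus_\rho V_\rho^{G_j}\otimes H^1_{abs}(\rho)$. So all the $M/G_j$ are spheres exactly when $k(\rho)\dim H^1_{abs}(\rho)=0$ for all $\rho$. By Theorem \ref{main}, this means that $r$ splits.

Now let $n=4$. If $K\subset G$ is normal and $g_j$ has order $n_j$ in $G/K$, then
\begin{equation}\label{RH}
\chi(M/K)=|G/K|\,\Bigl(\sum_j\frac1{n_j}-2\Bigr).
\end{equation}
Hence $G_j$ is spherical exactly when it is normal and $M/G_j$ is a sphere. In case (1), each $M/G_j$ is therefore covered by a sphere, so it is a sphere. In case (2), $K=\langle g_j^2\rangle$ is central. By \eqref{RH}, $M/K$ is either a sphere, or a torus on which each $g_j$ acts as an involution with a fixed point. Again each $M/G_j$ is a sphere.

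Conversely, suppose that all the $M/G_j$ are spheres. We may assume that $G_1$ has the smallest order among the $G_j$. Let $K$ be the largest normal subgroup of $G$ contained in $G_1$, and put $q=[G_1:K]$. Every $g_j$ has order at least $q$ in $G/K$.

\emph{The case $q\geq3$ does not occur.} Replace $G$ by $G/K$ and $M$ by $M/K$. Then $|G_1|=q$, and no nontrivial subgroup of $G_1$ is normal in $G$. Put $s=|G|/q$, so that $|\Sigma_j|\leq s$ for all $j$. The surface $(M\setminus\Sigma)/G_1$ has genus $0$ and Euler characteristic $-2s$. So $G_1$ has $2s+2$ orbits on $\Sigma$, and Burnside's formula reads
$$q(2s+2)=\sum_{g\in G_1}|\Sigma^g| .$$
Let $1\neq g\in G_1$, and let $c\geq2$ be the number of conjugates of $\langle g\rangle$. A point stabilizer is cyclic, so it contains at most one of these conjugates. Hence $|\Sigma_j^g|\leq s/c$. If $c\geq3$, this gives $|\Sigma^g|\leq4s/3$. If $c=2$, the two conjugates have the same normalizer, which has index $2$. At least two of the $g_j$ lie outside it, since they generate $G$ and have product $1$. For such $j$, the group $G_j$ contains no conjugate of $\langle g\rangle$, so $\Sigma_j^g$ is empty. Thus $|\Sigma^g|\leq s$ in this case. Altogether
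$$2qs<4s+\tfrac43(q-1)s,$$
which forces $q=3$.

The quotients of $M$ by $G_1$ and by a different conjugate of $G_1$ now give two functions of degree $3$ that generate the function field of $M$. So $M$ is birational to a curve of bidegree $(3,3)$ in $\PP^1\times\PP^1$, and has genus at most $4$. By \eqref{RH}, $6\geq\frac23|G|$, so $|G|\in\{3,6,9\}$. In a group of one of these orders every subgroup of order $3$ is normal, a contradiction.

\emph{The case $q=2$.} By \eqref{RH}, $M/K$ has positive genus. The element $g_1$ acts on it as an involution with quotient a sphere, and it is not central in $G/K$. In genus at least $2$ a hyperelliptic involution is central, so $M/K$ is a torus. By \eqref{RH}, $g_j^2\in K$ for all $j$. Since $|\langle g_j^2\rangle|\geq|G_1|/2=|K|$, we get $\langle g_j^2\rangle=K$. This is (2).

\emph{The case $q=1$.} Here $G_1$ is spherical. To prove (1), it suffices to show that every $G_j$ not containing $G_1$ is normal. Put $G'=G_1G_j$. The map $\pi:M/G_j\to M/G'$ is a map of spheres of degree at least $2$. It is totally ramified at the image of every point fixed by $G_1$. The fiber $\Sigma_1$ provides $[G:G']$ such ramification points, so $[G:G']\leq2$ and $G'$ is normal.

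If $G'=G$, the cyclic cover $M/G_1\to P$ of genus $0$ has at most two branch values. So $g_l\in G_1$ for some $l\neq1$. By minimality $G_l=G_1$, and $\Sigma_l$ provides a second totally ramified point. Thus in all cases $\pi$ has two totally ramified points, neither of them over $z_j$, and by Riemann--Hurwitz it is unramified elsewhere. The stabilizers of the points of $\Sigma_j$ are the conjugates of $G_j$, and they lie in $G'$. Since $\pi$ is unramified over $z_j$, they lie in $G_j$. Hence $G_j$ is normal.
\end{proof}

In case (1), $G$ has a cyclic normal subgroup whose quotient is a finite group of rotations of the sphere. In case (2), it has a cyclic central subgroup whose quotient acts faithfully on a sphere or a torus. This gives the statement on composition factors made in the introduction.

\section{The compact case and the Hodge form}

We use another result of Deligne \cite[Proposition 1.13]{de87}. A polarizable complex variation of Hodge structure on a smooth quasi-projective variety is a direct sum of tensor products of constant Hodge structures with variations whose local systems are irreducible. Moreover, the variation on such an irreducible local system is unique up to a shift. A unitary local system carries a variation with a single Hodge type. So if the monodromy is relatively compact, the Hodge decomposition is flat.

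\begin{proof}[Proof of Theorem \ref{compact}]
The group $\Gamma$ acts trivially on $rel(\rho)$ and preserves the Hodge form, so each of the two conditions is sufficient.

Conversely, suppose that the image is relatively compact and $H^1_{abs}(\rho)\neq0$. Then $\rho$ is nontrivial and \eqref{seq} splits, so $R=0$ by Theorem \ref{main}. The dual of $H^1(\rho)$ is therefore $H^1(\hM)[\rho]$. Its subspaces $H^{1,0}(\hM)[\rho]$ form a flat subbundle over $B$.

Let $B'\subset B$ be a ball, and let $(\omega_b)_{b\in B'}$ be a flat section of this subbundle. Integrate $\omega_b$ along the fibers, starting from one of the sections. This gives a multivalued holomorphic function on the proper family over $B'$, whose branches differ by constants. Its differential, averaged over $G$, is an admissible form that restricts to $\omega_b$ on each fiber. We obtain a space $U$ of admissible forms with $U\cong U_b=H^{1,0}(\hM)[\rho]$ for all $b\in B'$.

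Every form in $E_b\otimes S$ has at most simple poles on $\hM$, with residues in $R=0$. So it is holomorphic, and \eqref{closed} holds. By Lemma \ref{flat}, $H^{1,0}(\hM)[\rho]$ is zero or all of $H^1(\hM)[\rho]$. Hence $H^1(\rho)=H^1_{abs}(\rho)$ has a single Hodge type, and the Hodge form is definite on it.
\end{proof}

\section{Subsets of $\Sigma$ and cylinders}

Let $n=4$. The dichotomy of Theorem \ref{main} fails if part of $\Sigma$ is left unmarked. For instance, let $M$ be the Klein quartic, with $g_1,g_2,g_3$ of orders $2,3,7$ and $g_4=1$. If only the first three fibers are marked, the marked surface does not vary in moduli, so the action is finite and the sequence splits. But $M/G_1$ is a torus, so some summand has both ends nonzero. We finish with a criterion that applies to every subset of $\Sigma$. It is the usual computation of a N\'eron--Tate height by intersection theory (compare \cite{sh}), expressed in flat terms.

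Let $M$ be any cover, and let $e_p\pi$ be the cone angle at $p\in\Sigma$. In a rational direction $\gamma$ the pillowcase is a single cylinder, and each cylinder $c$ of $(M,\Sigma)$ in this direction covers it with some degree $d_c$. Form the graph whose edges are these cylinders, and whose vertices $v$ are the components of the union of the saddle connections in direction $\gamma$. For a real divisor $D=\sum_{p\in\Sigma}a_p\,p$ of degree zero, put $D(v)=\sum_{p\in v}a_p$. Let $u_\gamma$ be a solution of
\begin{equation}\label{kirch}
\sum_{c\text{ joining }v\text{ to some }v'}d_c\bigl(u_\gamma(v)-u_\gamma(v')\bigr)=D(v)\qquad\text{for all }v,
\end{equation}
and put $I_\gamma(D)=\sum_vu_\gamma(v)D(v)$. The solution is unique up to a constant, which does not affect $I_\gamma(D)$.

The pure mapping class group of $P$ is the level $2$ subgroup of $PSL(2,\Z)$. Let $\Lambda$ be a subgroup of finite index $N$ in it, whose elements have lifts to $M$ fixing $\Sigma$ pointwise. For a cusp $\gamma$ of $\Lambda$, let $\mu_\gamma$ be its width relative to the level $2$ subgroup. Define
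$$h(D)=\sum_{p\in\Sigma}\frac{a_p^2}{e_p}-\frac1N\sum_{\gamma}\mu_\gamma\,I_\gamma(D),$$
where $\gamma$ runs over the cusps of $\Lambda$. This number does not change when $\Lambda$ is made smaller.

\begin{prop}\label{height}
We have $h(D)\geq0$, with equality if and only if $D$ is the boundary of a class in $H_1(M,\Sigma;\R)$ with finite $\Aff$-orbit. Hence, for a nonempty subset $\Sigma'\subset\Sigma$, the map $H^1(M,\Sigma')\to H^1(M)$ splits under the stabilizer of $\Sigma'$ if and only if $h(p-q)=0$ for all $p,q\in\Sigma'$.
\end{prop}

\begin{proof}
Take the family of Section 4 divided by $J$, and call it $Y\to C$ again. After shrinking $\Lambda$ and passing to a finite cover of $C$, we may assume that $\pi_1(C)=\Lambda$. Let $\overline Y$ be the normalization of $\overline Y_0$ in $Y$. It has only cyclic quotient singularities, so it has a rational intersection form, computed by pulling back to a resolution.

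The boundary of $\overline Y$ consists of disjoint sections $Z_p$, $p\in\Sigma$, and of one vertical curve for each vertex $v$ at each cusp $\gamma$. Let $Z_v$ be this curve multiplied by its ramification index over $\overline Y_0$. At a point over a double point $yy'=0$, the divisors of $y$ and $y'$ have intersection number equal to the local degree. The horizontal curves of $\overline Y_0$ have self-intersection $-1$. Therefore
$$Z_p^2=-\frac N{e_p},\qquad Z_p\cdot Z_v=\mu_\gamma\quad(p\in v),\qquad Z_v\cdot Z_{v'}=\mu_\gamma\sum_{c\text{ joining }v,v'}d_c\quad(v\neq v'),$$
and $Z_p\cdot Z_v=0$ for $p\notin v$. The sum of the $Z_v$ at one cusp is a multiple of a fiber, which determines $Z_v^2$.

It follows that $\mathcal D=\sum_pa_pZ_p+\sum_{\gamma,v}u_\gamma(v)Z_v$ is orthogonal to all the $Z_v$ exactly when the $u_\gamma$ satisfy \eqref{kirch}. In that case $\mathcal D^2=-Nh(D)$. By the Hodge index theorem, $h(D)\geq0$, with equality exactly when $\mathcal D$ is numerically a multiple of the fiber. We may add a constant to one $u_\gamma$. So $h(D)=0$ if and only if some numerically trivial real combination of boundary curves has horizontal part $\sum a_pZ_p$.

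By the Gysin sequence on a resolution, this says that some class in $H^1(Y;\R)$ has period $a_p$ around each section $Z_p$. Since $H^2(C)=0$, the map $H^1(Y;\R)\to H^1(M\setminus\Sigma;\R)^\Lambda$ is onto. By duality, $h(D)=0$ if and only if $D$ bounds a $\Lambda$-invariant class in $H_1(M,\Sigma;\R)$. A class with boundary $D$ and finite orbit can be averaged to an invariant one, and the proposition follows.
\end{proof}

\end{document}
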